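# Pufferfish Privacy for Correlated Records: Exact Leakage and Optimal Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pufferfish privacy (PP) protects individuals against adversaries who exploit correlations between records. This work determines the cost of that protection when the interactions between records are bounded. Over all pairwise Markov random fields with given edge strengths, on any graph and any finite alphabets, we show that the worst PP level of an $\epsilon$-differentially private mechanism is exactly $4\operatorname{artanh} m(\epsilon/4)$, where $m$ is the magnetization of the ferromagnetic Ising model on the same graph. For arbitrary priors with total interaction at most $B$ per record, the sharp level is the root of $\nu=\epsilon+4B\tanh(\nu/4)$. We deduce composition theorems for all PP mechanisms in these frameworks. We then characterize the privacy-utility tradeoff for counting queries, with converses that apply to every mechanism. Below the critical interaction strength, Laplace and Gaussian noise are optimal to the leading constant for PP and mutual information PP, respectively. At criticality, the optimal error at privacy level $\nu$ is of order $\nu^{-3}$ under bounded total interaction and $\nu^{-15}$ on the square lattice. Above it, there is an explicit privacy level below which the error is linear in the size of the database.

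## I. Introduction

Differential privacy (DP) [1] limits the effect of one record on a published output. When records are correlated, the other records also carry evidence about that individual, and an adversary may learn much more than the DP parameter suggests [2]. Pufferfish privacy (PP) [3] accounts for this by requiring that secrets stay hidden under every prior in a prescribed class. In their information-theoretic study of PP, Nuradha and Goldfeld [4] identified three obstacles to using it: it does not compose in general, tractable mechanisms are scarce, and formal privacy-utility guarantees are largely missing. They posed the problem of finding the achievable privacy-utility region and the mechanisms that attain it. This work addresses these questions for the standard model of correlated data, in which records interact along a graph with bounded strength.

### A. Privacy under Correlation

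Consider a long binary activity trace in which each entry repeats the previous one with probability $0.9$. A curator wants to publish statistics of the trace at PP level $\nu=1$, using existing DP software. Which DP budget $\epsilon$ should be used? The choice $\epsilon=1$ ignores the correlation, while group privacy over the whole trace destroys accuracy. Moreover, the curator typically knows only a bound on the strength of the dependence.

Answering this question requires maximizing a likelihood ratio over all priors in the class and all DP mechanisms. Even for one prior, this is a linear program of exponential size [5]. We show that the joint maximization has an explicit solution. For the class of chains whose dependence is no stronger than in this example, it reads $\sinh(\nu/4)=9\sinh(\epsilon/4)$. Thus $\epsilon\approx0.112$ is safe, and it cannot be increased.

### B. Contributions

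We measure the dependence between two records by their largest conditional odds ratio. Our first result (Theorem 1) gives the exact PP level of DP mechanisms over all pairwise priors that obey given bounds on these ratios. The worst case is a ferromagnetic Ising prior observed through a noisy count. The result requires no assumption on the graph, the alphabet sizes, the signs or strengths of the interactions, or the size of $\epsilon$. On triangle-free graphs, which include chains, trees, and cubic lattices, it covers all priors. Our second result (Theorem 2) allows interactions of any order and is sharp when only the total interaction at each record is bounded.

We next establish properties of these frameworks (Theorem 3). These include a conversion from approximate DP, composition of arbitrary PP mechanisms, and an implication from mutual information PP (MI PP) to standard PP.

Lastly, we determine the optimal error of a counting query (Theorem 4). In the subcritical regime, correlation multiplies the optimal root-mean-square error by exactly the Ising susceptibility, to leading order, under both PP and MI PP. We also find the optimal order at criticality and the exact privacy threshold beyond it.

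### C. Related Work

The closest work is that of Ghosh and Kleinberg [5], who introduced the analogy between DP mechanisms and external fields and observed that phase transitions affect privacy. For a binary, positively affiliated prior, they used the FKG inequality to show that a noisy count is the worst mechanism. For general priors, they proved the bound $2\epsilon/\gamma$ when the rows of a Dobrushin-type influence matrix sum to at most $1-\gamma$.

The Markov quilt mechanism [6] and the influence curves of [7] pay for group privacy on a neighborhood of the secret, plus an additive term for the remaining records. The latter work also shows that DP-type constraints are necessary for linear composition. Under the name Bayesian DP, Gaussian priors and Markov chains were studied in [8], [9], and local mechanisms for binary chains in [10]. To our knowledge, neither the exact leakage on general graphs nor the matching converses below were known.

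Ding, Song, and Sun [11] proved that boundary influence in a ferromagnetic Ising model is largest at zero external field. Combined with [5], their inequality gives Theorem 1 for binary ferromagnetic priors. Both ingredients rely on monotonicity, which our priors lack. We borrow the double induction of [11] and replace its inductive step with a maximum principle that needs no monotonicity. Different, parabolic maximum principles were recently used to extend [11] to continuous ferromagnets [12], [13]. The proof of Theorem 2 is a nonlinear form of Dobrushin's coupling argument [14], and its conclusion parallels the classical mean-field bound on the magnetization [15].

### D. Organization

Section II collects preliminaries. Section III defines the classes of priors and states the leakage formulas. Properties and optimal mechanisms are treated in Sections IV and V. Proofs are given in Section VI, and Section VII concludes.

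## II. Background and Preliminaries

### A. Notation

Records are indexed by a finite set $V$, with $n=|V|$. Record $j$ takes values in a finite alphabet $\mathcal X_j$ with at least two letters, and $\mathcal X=\prod_j\mathcal X_j$. Priors are strictly positive distributions on $\mathcal X$. We write $\mu(F)$ for the expectation of $F$ under $\mu$. For $F>0$, let $D_j(F)$ be the largest value of $\log(F(x)/F(x'))$ over pairs $x,x'$ that differ only in record $j$. A *product function* has the form $\prod_jE_j(x_j)$ with $E_j>0$. *Tilting* a distribution by a function means multiplying by it and renormalizing. Logarithms are natural.

### B. Differential Privacy

**Definition 1 (Differential privacy).** A mechanism $M$ is $(\epsilon,\delta)$-DP if
$$\mathbb P(M(x)\in\mathcal A)\le e^{\epsilon}\,\mathbb P(M(x')\in\mathcal A)+\delta$$
for all events $\mathcal A$ and all $x,x'$ that differ in one record. It is $\epsilon$-DP if $\delta=0$. In the pure case we also allow a vector $\epsilon=(\epsilon_j)$, where $\epsilon_j$ applies to changes in record $j$.

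### C. Pufferfish Privacy

We use the structured framework of [4]. The secret is a record $X_i$, and the public information is any collection $X_W$ of other records, possibly empty.

**Definition 2 (PP and MI PP).** Fix a class $\Theta$ of priors. A mechanism $M$ is $(\nu,\delta)$-PP if
$$\mathbb P\big(M(X)\in\mathcal A\mid X_i=a,X_W=c\big)\le e^{\nu}\,\mathbb P\big(M(X)\in\mathcal A\mid X_i=a',X_W=c\big)+\delta$$
for all $X\sim\mu\in\Theta$, $i\in V$, $W\subseteq V\setminus\{i\}$, values $a,a',c$, and events $\mathcal A$. It is $\nu$-PP if $\delta=0$. It is $\rho$-MI PP if $\mathsf I(X_i;M(X)\mid X_W)\le\rho$ for all such $\mu,i,W$.

Define the *leakage* at record $i$ by
$$\mathsf L_i(\Theta,\epsilon):=\sup\ \log\frac{\mu(F\mid X_i=a,X_W=c)}{\mu(F\mid X_i=a',X_W=c)},\tag{1}$$
where the supremum is over $\mu\in\Theta$, over $W,a,a',c$, and over all $F>0$ with $D_j(F)\le\epsilon_j$ for every $j$. If $M$ is $\epsilon$-DP, then $x\mapsto\mathbb P(M(x)\in\mathcal A)$ is either zero or such an $F$. Hence every $\epsilon$-DP mechanism is PP at level $\max_i\mathsf L_i(\Theta,\epsilon)$.

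### D. The Ising Model

Let $\beta=(\beta_{jl})$ be symmetric and nonnegative, with zero diagonal. For a field $h\in\mathbb R^V$, set
$$Z_V(h):=\sum_{\sigma\in\{\pm1\}^V}\exp\Big(\sum_{\{j,l\}}\beta_{jl}\sigma_j\sigma_l+\sum_jh_j\sigma_j\Big).$$
The normalized summands form the ferromagnetic Ising distribution, with expectation $\langle\cdot\rangle_h$ and magnetizations $m_i(h):=\langle\sigma_i\rangle_h$. Note that $Z_V(-h)=Z_V(h)$ and $m_i(-h)=-m_i(h)$. A scalar field is understood to be constant, and $S$ denotes the sum of the spins. We use the following known facts.

**(I1) Monotonicity** [16]. For $h\ge0$, the quantities $\langle\sigma_j\rangle_h$ and $\langle\sigma_j\sigma_l\rangle_h$ are nonnegative and nondecreasing in all couplings and fields.

**(I2) Curie–Weiss model** [17]. Take $u$ sites with couplings $B/u$, and let $u\to\infty$. For $h>0$, the magnetization tends to the positive root $\bar m(h)$ of $m=\tanh(h+Bm)$. Put $m_0:=\bar m(0+)$. At zero field:

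- if $B<1$, then $S/\sqrt u$ converges in law to $\mathcal N(0,\chi)$ with $\chi:=1/(1-B)$;
- if $B=1$, then $S/u^{3/4}$ has a nondegenerate limit law;
- if $B>1$, then $|S|/u\to m_0>0$ in probability.

**(I3) Lattices.** Take coupling $b$ between nearest neighbors of $\mathbb Z^d$, and infinite-volume limits with free boundary. Let $\bar m(h)$ be the magnetization, $m_0:=\bar m(0+)$, and $b_c:=\inf\{b:m_0>0\}$.

- If $b<b_c$, the susceptibility $\chi:=\sum_j\langle\sigma_0\sigma_j\rangle_0$ is finite [18].
- If $b>b_c$, the zero-field state is an equal mixture of two ergodic states with magnetizations $\pm m_0$ [19].
- If $d=1$, then $b_c=\infty$ and $\bar m(h)=\sinh h/\sqrt{\sinh^2h+e^{-4b}}$ [16].

**(I4) Critical square lattice.** For $d=2$ and $b=b_c$, we have $\bar m(h)\le Ch^{1/15}$ [20]. On a square of side $L$ with free boundary and zero field, two-point correlations between macroscopically separated interior points are at least $cL^{-1/4}$ [21]. By (I1), $\operatorname{Var}(S)\ge c'L^{15/4}$.

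## III. Pufferfish Privacy and the Ising Model

### A. Priors with Bounded Interactions

**Definition 3 (Interaction).** The interaction between records $j\ne l$ under $\mu$ is
$$\beta_{jl}(\mu):=\frac14\max\ \log\frac{\mu(a,c,z)\,\mu(a',c',z)}{\mu(a,c',z)\,\mu(a',c,z)},$$
where $a,a'\in\mathcal X_j$, $c,c'\in\mathcal X_l$, and $z$ ranges over the values of the other records. Let $\Theta(\beta)$ be the class of priors with $\beta_{jl}(\mu)\le\beta_{jl}$ for all $j\neq l$. Let $\Theta_2(\beta)$ be its subclass of *pairwise* priors, for which $\log\mu$ is a sum of functions of at most two records.

The interaction vanishes exactly when the two records are conditionally independent given the rest. For an Ising prior with couplings $J_{jl}$ of either sign, it equals $|J_{jl}|$. Both classes are closed under tilting by product functions, so the marginal beliefs of the adversary are unrestricted.

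If the graph of positive entries of $\beta$ has no triangles, then $\Theta_2(\beta)=\Theta(\beta)$. Indeed, by the Hammersley–Clifford theorem, $\log\mu$ is a sum of functions on the cliques of that graph.

We also consider two families whose size may grow.

1. *Bounded total interaction.* $\Theta_B$ consists of all priors with $\sum_{l\neq j}\beta_{jl}(\mu)\le B$ for every $j$.
2. *Lattices.* Records are indexed by a cube $\Lambda\subset\mathbb Z^d$, which may be part of a larger population. $\Theta_{d,b}$ consists of the marginals on $\Lambda$ of priors in $\Theta(\beta)$ on any finite set $\Lambda'$ with $\Lambda\subseteq\Lambda'\subset\mathbb Z^d$. Here $\beta_{jl}=b$ for nearest neighbors and $\beta_{jl}=0$ otherwise.

### B. Exact Leakage

**Theorem 1 (Exact leakage on graphs).** *For every $\beta$, all finite alphabets, every $\epsilon\in[0,\infty)^V$, and every $i\in V$,*
$$\mathsf L_i\big(\Theta_2(\beta),\epsilon\big)=4\operatorname{artanh}m_i(\epsilon/4).$$
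*For binary records, this value is attained by the Ising prior with couplings $\beta$ and field $-\epsilon/4$, together with the $\epsilon$-DP mechanism $\sum_j\epsilon_jx_j+\mathrm{Lap}(1)$.*

Theorem 1 is proven in Section VI-A. The value of the secret acts on the other records as an external field, while the mechanism acts as an arbitrary Lipschitz perturbation of $\log\mu$. We increase the field at one record at a time and show that the leakage can never overtake its Ising counterpart.

**Remark 1 (Computation).** Calibration requires only the magnetizations of one ferromagnet in a nonnegative field. On any graph, these can be estimated to additive error $\eta$ in time polynomial in the input size and $1/\eta$ [22]. No inference under the adversary's priors is needed.

**Corollary 1 (Lattices and Markov chains).** *In the framework $\Theta_{d,b}$, every $\epsilon$-DP mechanism is $4\operatorname{artanh}\bar m(\epsilon/4)$-PP, and no smaller level holds for all cubes. In particular, for Markov chains whose transition matrices satisfy $P(a,c)P(a',c')\le\kappa P(a,c')P(a',c)$, the sharp level $\nu$ is given by*
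$$\sinh(\nu/4)=\sqrt\kappa\,\sinh(\epsilon/4).$$

The chains may be time-inhomogeneous. The example in Section I-A has $\kappa=81$. The next result removes the pairwise assumption.

**Theorem 2 (Arbitrary priors).** *Let $m^*$ be the largest solution in $[0,1]^V$ of $m_j=\tanh(\epsilon_j/4+\sum_l\beta_{jl}m_l)$. Then*
$$4\operatorname{artanh}m_i(\epsilon/4)\ \le\ \mathsf L_i\big(\Theta(\beta),\epsilon\big)\ \le\ 4\operatorname{artanh}m_i^*.$$
*For a common budget $\epsilon>0$, the supremum of $\mathsf L_i(\Theta_B,\epsilon)$ over $n$ and $i$ is the positive root $\nu$ of*
$$\epsilon=\nu-4B\tanh(\nu/4).\tag{2}$$

Theorem 2 is proven in Section VI-C by coupling the Gibbs samplers of the prior and the posterior. Equation (2) is an explicit calibration rule. Whenever its right-hand side is positive, it is the largest DP budget that guarantees $\nu$-PP for databases of all sizes.

## IV. Properties of the Frameworks

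From now on, $\epsilon>0$ is common to all records. The table lists the sharp leakage $\mathsf L$ and the susceptibility $\chi$ of each framework. We set $\chi=\infty$ for $B\ge1$ and for $b\ge b_c$.

| Framework | $\mathsf L(\epsilon)$ | $\chi$ |
|---|---|---|
| $\Theta_2(\beta)$ | $\max_i4\operatorname{artanh}m_i(\epsilon/4)$ | $\max_i\sum_j\langle\sigma_i\sigma_j\rangle_0$ |
| $\Theta_B$ | $4\operatorname{artanh}\bar m(\epsilon/4)$, with $\bar m$ from (I2) | $1/(1-B)$ |
| $\Theta_{d,b}$ | $4\operatorname{artanh}\bar m(\epsilon/4)$, with $\bar m$ from (I3) | $\sum_j\langle\sigma_0\sigma_j\rangle_0$ |

**Theorem 3 (Properties).** *The following hold in each of the three frameworks.*

1. Approximate DP: *Every $(\epsilon,\delta)$-DP mechanism is $\big(\nu,\ \delta\frac{e^\nu-1}{e^\epsilon-1}\big)$-PP for all $\nu\ge\mathsf L(\epsilon)$.*
2. Subadditivity: *$\mathsf L(\epsilon+\epsilon')\le\mathsf L(\epsilon)+\mathsf L(\epsilon')$ and $\mathsf L(\epsilon)\le\chi\epsilon$.*
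3. Adaptive composability: *Suppose each of $k$ mechanisms is $\nu$-PP for every value of the preceding outputs. Their composition is $\mathsf L(k\nu)$-PP. For $\delta\in(0,1)$, it is also $\big(\mathsf L(\epsilon_k),\ \delta\frac{e^{\mathsf L(\epsilon_k)}-1}{e^{\epsilon_k}-1}\big)$-PP, where $\epsilon_k=\nu\sqrt{2k\log(1/\delta)}+k\nu(e^\nu-1)$.*
4. Reverse implication: *Every $\rho$-MI PP mechanism is $(0,\sqrt{2\rho})$-PP.*

Theorem 3 is proven in Section VI-D. By Part 2, the PP levels of mechanisms calibrated through $\mathsf L$ add under composition. Part 3 covers arbitrary PP mechanisms and gives $\sqrt k$ growth, for $k\nu^2\le1$, when $\chi<\infty$. The implication in Part 4 was proven in [4] for the class of all priors.

## V. Optimal Mechanisms

The leakage formulas describe the worst DP mechanism. They leave open whether a mechanism designed specifically for PP could be more accurate. We settle this for the count $f(x)=\sum_jx_j$ of binary records. Define
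$$R(\nu):=\inf_{M\text{ is }\nu\text{-PP}}\ \max_x\ \mathbb E\big[(M(x)-f(x))^2\big],$$
and define $R_{\mathrm{MI}}(\rho)$ likewise over $\rho$-MI PP mechanisms.

**Theorem 4 (Privacy-utility tradeoff).** *Consider the framework $\Theta_B$ or $\Theta_{d,b}$.*

1. Subcritical regime ($B<1$ or $b<b_c$): *As $\nu,\rho\to0$ with $n\nu\to\infty$ and $n\sqrt\rho\to\infty$,*
$$R(\nu)=(1+o(1))\frac{2\chi^2}{\nu^2},\qquad R_{\mathrm{MI}}(\rho)=(1+o(1))\frac{\chi^2}{8\rho}.$$
*These errors are attained by adding Laplace and Gaussian noise, respectively.*

2. Critical regime: *For all sufficiently small $\nu$, up to absolute constants,*
$$R(\nu)\asymp\nu^{-6}\quad\text{if }B=1\text{ and }n\ge\nu^{-4},$$
$$R(\nu)\asymp\nu^{-30}\quad\text{if }d=2,\ b=b_c,\text{ and }n\ge\nu^{-16}.$$

3. Supercritical regime ($B>1$ or $b>b_c$): *Let $\nu_*:=4\operatorname{artanh}m_0$, fix $\nu$, and let $n\to\infty$. If $\nu>\nu_*$, then $R(\nu)=O(1)$. If $\nu<\nu_*$, then $R(\nu)\asymp n^2$.*

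Theorem 4 is proven in Section VI-E. The converses use the fact that a private output moves the posterior mean of each record only slightly. Under a suitable Ising prior, this limits how well the output can track the count.

**Remark 2 (Variance-based noise).** In these frameworks, the Gaussian mechanism of [4] uses variance at least $n/(4(e^{2\rho}-1))$, since independent fair bits form an admissible prior. Part 1 shows that in the subcritical regime the optimal variance does not grow with $n$.

## VI. Proofs

### A. Proof of Theorem 1

We begin with a standard fact about odds ratios.

**Lemma 1.** *If distributions $P,Q$ on a finite set satisfy $P(a)Q(a')\le e^{4t}P(a')Q(a)$ for all $a,a'$, then $\|P-Q\|_{\mathsf{TV}}\le\tanh t$.*

*Proof.* Let $s=\|P-Q\|_{\mathsf{TV}}=P(U)-Q(U)$, and put $p=P(U)$ and $q=Q(U^c)$. Summing over $a\in U$ and $a'\notin U$ gives $pq\le e^{4t}(1-p)(1-q)$. Since $p+q=1+s$, we have $pq=(1-p)(1-q)+s$ and $(1-p)(1-q)\le(1-s)^2/4$. Thus $4s\le(e^{4t}-1)(1-s)^2$, that is, $(1+s)^2\le e^{4t}(1-s)^2$. ∎

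The main step is the following comparison. For $h,k\in[0,\infty)^V$, write
$$\Gamma_V(h,k):=2\log\frac{Z_V(h+k)}{Z_V(h-k)}.$$

**Proposition 1 (Comparison inequality).** *Let $\mu\in\Theta_2(\beta)$. Let $E$ be a product function with $D_j(E)\le4h_j$, and let $F>0$ be any function with $D_j(F)\le4k_j$, for all $j$. Then*
$$\frac{\mu(EF)}{\mu(E)\,\mu(F)}\le e^{\Gamma_V(h,k)}.\tag{3}$$

*Proof.* We use induction on $|V|$, the empty case being trivial. Assume the result for all smaller sets.

*Step 1: Conditioning on one record.* Fix $v\in V$. Let $V'=V\setminus\{v\}$ and $\beta_v=(\beta_{vj})_{j\in V'}$, and abbreviate $\mu(\cdot\mid X_v=a)$ to $\mu(\cdot\mid a)$.

For $a,a'\in\mathcal X_v$, the prior $\mu'=\mu(\cdot\mid a')$ on $V'$ is pairwise, with interactions bounded by $\beta$. Since $\mu$ is pairwise, $\mu(\cdot\mid a)E(a,\cdot)$ is proportional to $\mu'E'$ for a product function $E'$ with $D_j(E')\le4(h_j+\beta_{vj})$. Also, $F(a,\cdot)\le e^{4k_v}F(a',\cdot)$. The induction hypothesis for $\mu'$, $E'$, and $F(a',\cdot)$ gives
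$$\frac{\mu(EF\mid a)}{\mu(E\mid a)\,\mu(F\mid a')}\le\exp\big(4k_v+\Gamma_{V'}(h+\beta_v,k)\big).$$
For any field $g$, summing over the configurations with $\sigma_v=1$ yields
$$\tfrac12\big(1+m_v(g)\big)Z_V(g)=e^{g_v}Z_{V'}(g+\beta_v).$$
Applying this with $g=h+k$ and $g=h-k$ turns the preceding bound into
$$\frac{\mu(EF\mid a)}{\mu(E\mid a)\,\mu(F\mid a')}\le e^{\Gamma_V(h,k)}\left(\frac{1+m_v(h+k)}{1+m_v(h-k)}\right)^2.\tag{4}$$
The case $E\equiv1$, $h=0$ reads
$$\frac{\mu(F\mid a)}{\mu(F\mid a')}\le\left(\frac{1+m_v(k)}{1-m_v(k)}\right)^2=e^{4\operatorname{artanh}m_v(k)}.\tag{5}$$
Both (4) and (5) hold for all admissible $\mu,E,F,h,k$ on $V$.

*Step 2: A maximal violation.* We now induct on the number of positive entries of $h$. If $h=0$, then $E$ is constant and both sides of (3) equal one. Otherwise, choose $v$ with $h_v>0$ and write $E(x)=E_0(x)e^{4h_v\phi(x_v)}$, where $0\le\phi\le1$ and $E_0$ does not depend on $x_v$.

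For $\tau\in[0,h_v]$, let $E_\tau=E_0e^{4\tau\phi}$, and let $h^\tau$ be $h$ with its $v$th entry replaced by $\tau$. For a distribution $w$ on $\mathcal X_v$, let $\mu_w=\sum_aw(a)\mu(\cdot\mid a)$. Define
$$\Delta(w,\tau):=\log\frac{\mu_w(E_\tau F)}{\mu_w(E_\tau)\,\mu_w(F)}-\Gamma_V(h^\tau,k).$$
This function is continuous on a compact set, and it suffices to show that $\Delta\le0$.

If $w$ is positive, then $\mu_w\in\Theta_2(\beta)$, so $\Delta(w,0)\le0$ by the inner induction hypothesis. By continuity this holds for all $w$. Suppose that $\Delta$ has a positive maximum at $(w,\tau)$. Then $\tau>0$.

Let $P_{11},P_{10},P_{01},P_{00}$ be the laws of $X_v$ under $\mu_w$ tilted by $E_\tau F$, $E_\tau$, $F$, and $1$, respectively. Multiply one weight $w(a)$ by $e^s$, renormalize, and differentiate at $s=0$. Maximality in $w$ gives
$$P_{11}(a)-P_{10}(a)=P_{01}(a)-P_{00}(a)\qquad\text{for all }a.$$
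Let $U=\{a:P_{11}(a)>P_{10}(a)\}$, and put
$$p=P_{11}(U),\qquad q=P_{00}(U^c),\qquad\delta=\|P_{11}-P_{10}\|_{\mathsf{TV}}.$$
Then $P_{10}(U)=p-\delta$ and $P_{01}(U^c)=q-\delta$.

Write $m_\pm=m_v(h^\tau\pm k)$. Since $\tau>0$, maximality in $\tau$ gives
$$0\le\partial_\tau\Delta=4\big(P_{11}(\phi)-P_{10}(\phi)\big)-2(m_+-m_-).$$
As $0\le\phi\le1$, it follows that
$$2\delta\ge m_+-m_-.\tag{6}$$

*Step 3: The opposite inequality.* Let $r=(1+m_+)/(1+m_-)$. Applying (4) to $E_\tau$ and $h^\tau$, and using the definition of $\Delta$, we obtain
$$P_{11}(a)P_{00}(a')\le e^{-\Delta}r^2\,P_{10}(a)P_{01}(a')\qquad\text{for all }a,a'.\tag{7}$$
Summing (7) over all $a,a'$ shows that $r>1$. Hence $m_+>m_-$, and (6) gives $\delta>0$. In particular, $p,q\ge\delta>0$.

Summing (7) over $a\in U$ and $a'\notin U$, and using $\Delta>0$, gives
$$\frac1{r^2}<\Big(1-\frac\delta p\Big)\Big(1-\frac\delta q\Big)\le\Big(1-\frac\delta2\Big(\frac1p+\frac1q\Big)\Big)^2\le\Big(1-\frac{2\delta}{p+q}\Big)^2.\tag{8}$$

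Next, apply (5) to the function $E_\tau F$, which satisfies $D_j(E_\tau F)\le4(h^\tau_j+k_j)$. Since $P_{11}(a)\propto P_{00}(a)\,\mu(E_\tau F\mid a)$, Lemma 1 gives $\|P_{11}-P_{00}\|_{\mathsf{TV}}\le m_+$. Therefore
$$p+q=1+P_{11}(U)-P_{00}(U)\le1+m_+.$$
Inserting this into (8) yields
$$2\delta<(1+m_+)(1-1/r)=m_+-m_-,$$
which contradicts (6). This proves (3). ∎

*Upper bound.* Inequality (5) now holds on every $V$. With $k=\epsilon/4$, it bounds the ratio in (1) when $W=\emptyset$. For general $W$, tilt $\mu$ by $\exp(t\sum_{j\in W}\mathbb 1\{x_j=c_j\})$ and let $t\to\infty$.

*Attainment.* Take binary records, with $\sigma_j=2x_j-1$. The event that $\sum_j\epsilon_jx_j+\mathrm{Lap}(1)$ exceeds $\sum_j\epsilon_j$ has probability $F(x)\propto\exp(\frac12\sum_j\epsilon_j\sigma_j)$. Tilting by $F$ changes the Ising field from $-\epsilon/4$ to $\epsilon/4$. The log-odds of $\sigma_i$ thus change from $-2\operatorname{artanh}m_i(\epsilon/4)$ to $2\operatorname{artanh}m_i(\epsilon/4)$. By Bayes' rule, their difference is the log-ratio in (1). For larger alphabets, split each alphabet into two nonempty parts and let $x_j$ be uniform within the part selected by $\sigma_j$. ∎

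### B. Proof of Corollary 1

The lattice is triangle-free, so Theorem 1 applies on $\Lambda'$ with $\epsilon_j=0$ outside $\Lambda$. By (I1), the resulting magnetization is at most $\bar m(\epsilon/4)$. It tends to this value when $\Lambda'=\Lambda$ grows and $i$ is a central site.

A Markov chain as in the statement belongs to $\Theta_{1,b}$ with $e^{4b}=\kappa$, and the Ising priors on a path are such chains. Finally, (I3) gives $\sinh(\operatorname{artanh}\bar m(h))=e^{2b}\sinh h$. ∎

### C. Proof of Theorem 2

The lower bound follows from Theorem 1. For the upper bound, we may again take $W=\emptyset$ by tilting. Fix $\mu\in\Theta(\beta)$, an admissible $F$, and $i,a,a'$. Put $V'=V\setminus\{i\}$ and $F'=F(a',\cdot)$.

*Step 1: A coupling.* Let $\lambda$ be any prior on $V'$ with interactions bounded by $\beta$, and let $\lambda'$ be its tilt by $F'$. Run the Gibbs samplers of $\lambda'$ and $\lambda$ together: pick a uniform site $j$ and resample it in both copies using a maximal coupling. This finite Markov chain has a stationary law $(X',X)$. Each sampler is irreducible, so $X'\sim\lambda'$ and $X\sim\lambda$.

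By changing the disagreeing records one at a time, we see that the two conditional laws at $j$ satisfy the hypothesis of Lemma 1 with
$$t=\epsilon_j/4+\sum_l\beta_{jl}\mathbb 1\{X'_l\ne X_l\}.$$
Let $p_j=\mathbb P(X'_j\ne X_j)$. Stationarity, Lemma 1, and the concavity of $\tanh$ on $[0,\infty)$ give
$$p_j\le\tanh\Big(\epsilon_j/4+\sum_l\beta_{jl}p_l\Big).$$
Set $p_i=0$. Iterating the monotone map on the right, starting from $p$, produces an increasing sequence that converges to a fixed point. Hence $p\le m^*$.

*Step 2: Interpolation.* Let $\eta=\log(\mu(a,\cdot)/\mu(a',\cdot))$ and $\lambda_s\propto\mu(a',\cdot)e^{s\eta}$ for $s\in[0,1]$. Each $\lambda_s$ has interactions bounded by $\beta$, because $\log\lambda_s$ is, up to a constant, a convex combination of $\log\mu(a,\cdot)$ and $\log\mu(a',\cdot)$. Changing record $j$ changes $\eta$ by at most $4\beta_{ij}$. Step 1 therefore gives
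$$\frac{d}{ds}\log\lambda_s(F')=\lambda_s'(\eta)-\lambda_s(\eta)\le4\sum_j\beta_{ij}m_j^*.$$
Integrating over $s$ and using $F(a,\cdot)\le e^{\epsilon_i}F'$, we obtain
$$\log\frac{\mu(F\mid X_i=a)}{\mu(F\mid X_i=a')}\le\epsilon_i+4\sum_j\beta_{ij}m_j^*=4\operatorname{artanh}m_i^*.$$

*Step 3: Bounded total interaction.* If the rows of $\beta$ sum to at most $B$, then $m:=\max_jm_j^*$ satisfies $m\le\tanh(\epsilon/4+Bm)$, so $m\le\bar m(\epsilon/4)$. Conversely, Theorem 1 with couplings $B/n$ and (I2) show that the level $4\operatorname{artanh}\bar m(\epsilon/4)$ is approached as $n\to\infty$. This level solves (2). The positive root is unique, since the right-hand side of (2) is convex on $[0,\infty)$ and vanishes at zero. ∎

### D. Proof of Theorem 3

*Part 1.* The function $F(x)=\mathbb P(M(x)\in\mathcal A)+\delta/(e^\epsilon-1)$ satisfies $D_j(F)\le\epsilon$. Insert it into (1) and rearrange. The case $\delta=0$ was noted after (1).

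*Part 2.* Fix a finite Ising model and a site $i$. Let $g(t)$ be the log-odds of $\sigma_i$ in the constant field $t$, and let
$$\ell(\epsilon):=g(\epsilon/4)-g(-\epsilon/4)=4\operatorname{artanh}m_i(\epsilon/4).$$
Theorem 1, applied with the Ising prior of field $t$ and $F=e^{\epsilon S/2}$, gives $g(t+\epsilon/2)-g(t)\le\ell(\epsilon)$ for all $t$. Hence $\ell$ is subadditive, and
$$\ell(\epsilon)\le\lim_{N\to\infty}N\ell(\epsilon/N)=\epsilon\sum_j\langle\sigma_i\sigma_j\rangle_0.$$
Each $\mathsf L$ is a maximum or a limit of such functions, so it is subadditive. The linear bound follows directly for $\Theta_2(\beta)$, from (I1) for $\Theta_{d,b}$, and from (2) and $\tanh x\le x$ for $\Theta_B$.

*Part 3.* Taking $W$ to be all records other than $i$ shows that $\nu$-PP implies $\nu$-DP. The composition is therefore $k\nu$-DP, and it is $(\epsilon_k,\delta)$-DP by the advanced composition theorem [23]. Apply Part 1.

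*Part 4.* Let $P,Q$ be the output laws given $X_W=c$ and $X_i=a$ or $a'$, with $a\neq a'$. By tilting, we can approach a distribution under which $X_W=c$ and $X_i$ is uniform on $\{a,a'\}$, without changing $P$ or $Q$. Mutual information is continuous in the input law on a finite alphabet, so the MI PP constraint holds in the limit. Pinsker's inequality then gives $\rho\ge\frac12\|P-Q\|_{\mathsf{TV}}^2$. ∎

### E. Proof of Theorem 4

*1) Achievability under PP.* Adding Laplace noise of scale $1/\epsilon$ is $\epsilon$-DP and has error $2/\epsilon^2$. It remains to choose $\epsilon$ with $\mathsf L(\epsilon)\le\nu$.

- In Part 1, take $\epsilon=\nu/\chi$.
- In Part 2, take $\epsilon=\nu-4\tanh(\nu/4)\sim\nu^3/48$ when $B=1$, and $\epsilon=c\nu^{15}$ on the square lattice, using (I4).
- In Part 3, $\mathsf L(0+)=\nu_*$, so a fixed $\epsilon>0$ works when $\nu>\nu_*$. The output $n/2$ always has error at most $n^2/4$.

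*2) Achievability under MI PP.* Adding $\mathcal N(0,s^2)$ noise is $(\epsilon,\delta(\epsilon))$-DP for every $\epsilon>0$, where
$$\delta(\epsilon)=\mathbb E\big[(1-e^{\epsilon-G})_+\big]\le\mathbb E\big[(G-\epsilon)_+\big],\qquad G\sim\mathcal N\Big(\frac1{2s^2},\frac1{s^2}\Big)$$
(see [24]). Condition on $X_W=c$. Let $P,Q$ be the output laws given $X_i=1$ and $X_i=0$, and let $\pi$ be the probability that $X_i=1$. Write $E_\gamma(P\|Q)=\sup_{\mathcal A}(P(\mathcal A)-\gamma Q(\mathcal A))$. By Parts 1 and 2 of Theorem 3, at $\gamma=e^{\chi\epsilon}$ both $E_\gamma(P\|Q)$ and $E_\gamma(Q\|P)$ are at most
$$\delta(\epsilon)\frac{e^{\chi\epsilon}-1}{e^\epsilon-1}\le\chi e^{\chi\epsilon}\delta(\epsilon).$$

The mutual information is the $\varphi$-divergence between $P$ and $Q$ with $\varphi''(t)=\pi(1-\pi)/(t(\pi t+1-\pi))$. By the integral representation in [25], it equals
$$\int_1^\infty\Big[\varphi''(\gamma)E_\gamma(P\|Q)+\gamma^{-3}\varphi''(1/\gamma)E_\gamma(Q\|P)\Big]d\gamma.$$
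Both weights are at most $1/(4\gamma)$. Substituting $\gamma=e^{\chi\epsilon}$ bounds the integral by
$$\frac{\chi^2}2\int_0^\infty e^{\chi\epsilon}\,\mathbb E\big[(G-\epsilon)_+\big]d\epsilon\le\frac{\chi^2}4\,\mathbb E\big[G_+^2e^{\chi G_+}\big]=(1+o(1))\frac{\chi^2}{8s^2}$$
as $s\to\infty$. Thus $s^2=(1+o(1))\chi^2/(8\rho)$ suffices.

*3) Setup for the converses.* Both privacy constraints extend to limits of priors in the class. We may therefore place an Ising prior on $u$ *active* records and fix the others. Let $S$ be the sum of the active spins, and let $M$ have worst-case error $R$. An affine function $Y$ of its output then satisfies $\mathbb E[(Y-S)^2]\le4R$.

Under $\nu$-PP, the posterior and prior laws of each spin satisfy the hypothesis of Lemma 1 with $t=\nu/4$. Hence, almost surely,
$$\big|\mathbb E[S\mid Y]-\mathbb E[S]\big|\le2u\tanh(\nu/4)\le u\nu/2.\tag{9}$$
Under $\rho$-MI PP, Pinsker's inequality gives $\operatorname{Var}(\mathbb E[\sigma_j\mid Y])\le2\rho$ for each $j$. By Minkowski's inequality,
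$$\operatorname{Var}\big(\mathbb E[S\mid Y]\big)\le2\rho u^2.\tag{10}$$

*4) Subcritical converse.* The next lemma is a version of the known optimality of Laplace noise (cf. [26]).

**Lemma 2.** *Let $(p_\theta)_{|\theta|\le T}$ be densities on $\mathbb R$, with respect to a common measure, such that $|\partial_\theta\log p_\theta(y)|\le\lambda$. Then $\sup_\theta\mathbb E_\theta[(Y-\theta)^2]\ge(2-o(1))/\lambda^2$ as $\lambda T\to\infty$.*

*Proof.* Rescale so that $\lambda=1$, and take $\theta$ uniform on $[-T,T]$. We may assume that the Bayes risk is at most $2$. The logarithm of the posterior density is $1$-Lipschitz.

Fix $K>2$, and suppose that $|Y|\le T-K$ and $0<s\le K$. On each side of $Y$, compare the posterior density with its value at distance $s$. This shows that the mass farther than $s$ is at least $(e^{-s}-e^{-K})/(1-e^{-s})$ times the mass within $s$. Hence $\mathbb P(|\theta-Y|>s\mid Y)\ge e^{-s}-e^{-K}$.

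The event $|Y|>T-K$ requires $|\theta|>T-2K$ or $|Y-\theta|>K$, so its probability is at most $2K/T+2/K^2$. The risk is thus at least
$$\Big(1-\frac{2K}T-\frac2{K^2}\Big)\int_0^K2s\,(e^{-s}-e^{-K})\,ds.$$
Let $T\to\infty$ and then $K\to\infty$. ∎

Fix $\chi'\in(0,\chi)$. Choose a finite *block* of $N$ records whose zero-field spin sum has variance greater than $\chi'N$. For $\Theta_B$, a large Curie–Weiss model works, by (I2) and Fatou's lemma. For $\Theta_{d,b}$, a large cube with free boundary works, by (I1) and (I3). By continuity, the same variance bound holds in every constant field $|t|\le t_0$, for some $t_0>0$.

Let the active records form independent copies of this block, all in field $t$. The mean $\theta(t)=\mathbb E_t[S]$ is odd in $t$, and
$$\chi'u\le\theta'(t)=\operatorname{Var}_t(S)\le Nu.$$
Thus $\theta$ ranges over an interval $[-T,T]$ with $T\ge\chi'ut_0$. By Minkowski's inequality,
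$$\mathbb E_t\big[(Y-\theta)^2\big]^{1/2}\le2\sqrt R+\sqrt{Nu}.\tag{11}$$
The output density satisfies $\partial_t\log p_t(y)=\mathbb E_t[S\mid Y=y]-\mathbb E_t[S]$.

For PP, choose $u\le n$ with $u\nu\to\infty$ and $u\nu^2\to0$. By (9), Lemma 2 applies with $\lambda=\nu/(2\chi')$, and $\lambda T\to\infty$. Together with (11), it gives $R\ge(2-o(1))\chi'^2/\nu^2$.

For MI PP, choose $u\le n$ with $u\sqrt\rho\to\infty$ and $u\rho\to0$. By (10), the Fisher information of $Y$ about $\theta$ is at most $J=2\rho/\chi'^2$. The van Trees inequality [27] gives
$$\sup_{|\theta|\le T}\mathbb E_\theta\big[(Y-\theta)^2\big]\ge\frac1{J+\pi^2/T^2}=(1-o(1))\frac{\chi'^2}{2\rho}.$$
With (11), this yields $R\ge(1-o(1))\chi'^2/(8\rho)$. In both cases, let $\chi'\uparrow\chi$.

*5) Critical converse.* Place the zero-field Curie–Weiss model, or the critical model on a square with free boundary, on the active records. By (I2) and (I4), $\operatorname{Var}(S)\ge cu^{2-\gamma}$ for large $u$, with $\gamma=1/2$ or $\gamma=1/8$, respectively. We may take $c\le1/2$. By (9),
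$$4R\ge\operatorname{Var}(S)-\operatorname{Var}\big(\mathbb E[S\mid Y]\big)\ge cu^{2-\gamma}-u^2\nu^2/4.$$
Choose the largest admissible $u$ with $u^\gamma\nu^2\le2c$. Then $u\asymp\nu^{-2/\gamma}$ and $u\le n$, so $R\gtrsim\nu^{2-4/\gamma}$. This is $\nu^{-6}$ and $\nu^{-30}$ in the two cases.

*6) Supercritical converse.* Let all records be active. Use the zero-field Curie–Weiss model, or the marginal on $\Lambda$ of the infinite-volume zero-field state. By (I2), (I3), and the ergodic theorem, $S/n$ converges in law to $\pm m_0$ with equal probabilities.

Tilt this prior by $e^{-KS/n}$ for a fixed $K>0$. The limit now gives probability $q=1/(1+e^{2Km_0})>0$ to $m_0$ and probability $1-q$ to $-m_0$. Suppose that $R=o(n^2)$ along a subsequence. Then
$$\mathbb E[S/n\mid Y>0]\to m_0,\qquad\mathbb E[S/n]\to(2q-1)m_0.$$
Inequality (9) gives $(1-q)m_0\le\tanh(\nu/4)$. Letting $K\to\infty$ shows that $\nu\ge\nu_*$. Hence $\liminf R(\nu)/n^2>0$ whenever $\nu<\nu_*$. ∎

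## VII. Concluding Remarks and Future Directions

This work identified the ferromagnetic Ising model as the worst case for privacy among pairwise priors with given interaction strengths, and the Curie–Weiss model as the asymptotic worst case among all priors with bounded total interaction. The resulting formulas convert any DP guarantee into a PP guarantee and yield composition theorems. For counting queries they lead to optimal mechanisms on both sides of the phase transition, and at the critical point in two cases.

Several questions remain open. For priors with higher-order interactions on a fixed graph with triangles, Theorem 2 gives only upper and lower bounds. We expect the lower bound to be exact, but our proof of Proposition 1 needs $E$ to be a product function. Theorem 4 does not cover critical lattices in dimension $d\ge3$, or general fixed graphs, on which a mechanism tailored to the query may outperform the DP calibration. Finally, priors with hard constraints have infinite interactions and call for a different parameterization.

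## References

[1] C. Dwork, F. McSherry, K. Nissim, and A. Smith, "Calibrating noise to sensitivity in private data analysis," in *Proc. TCC*, 2006.

[2] D. Kifer and A. Machanavajjhala, "No free lunch in data privacy," in *Proc. SIGMOD*, 2011.

[3] D. Kifer and A. Machanavajjhala, "Pufferfish: A framework for mathematical privacy definitions," *ACM Trans. Database Syst.*, vol. 39, 2014.

[4] T. Nuradha and Z. Goldfeld, "Pufferfish privacy: An information-theoretic study," *IEEE Trans. Inf. Theory*, vol. 69, 2023. arXiv:2210.12612.

[5] A. Ghosh and R. Kleinberg, "Inferential privacy guarantees for differentially private mechanisms," in *Proc. ITCS*, 2017.

[6] S. Song, Y. Wang, and K. Chaudhuri, "Pufferfish privacy mechanisms for correlated data," in *Proc. SIGMOD*, 2017.

[7] J. Bai, G. He, X. Gu, D. Kifer, and K. Maeng, "Composition for Pufferfish privacy," arXiv:2602.02718, 2026.

[8] B. Yang, I. Sato, and H. Nakagawa, "Bayesian differential privacy on correlated data," in *Proc. SIGMOD*, 2015.

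[9] M. Lange, P. Guerra-Balboa, J. Parra-Arnau, and T. Strufe, "Balancing privacy and utility in correlated data: A study of Bayesian differential privacy," *Proc. VLDB Endow.*, 2025.

[10] D. Chakrabarti, J. Gao, A. Saraf, G. Schoenebeck, and F.-Y. Yu, "Optimal local Bayesian differential privacy over Markov chains," arXiv:2206.11402, 2022.

[11] J. Ding, J. Song, and R. Sun, "A new correlation inequality for Ising models with external fields," *Probab. Theory Relat. Fields*, vol. 186, 2023.

[12] O. Abdelghani, R. Bauerschmidt, T. Bodineau, and B. Dagallier, "The Ding–Song–Sun inequality for a class of even ferromagnets," arXiv:2609.08980, 2026.

[13] F.-H. Ho, "The Ding–Song–Sun inequality via a maximum principle," arXiv:2609.10528, 2026.

[14] R. L. Dobrushin, "Prescribing a system of random variables by conditional distributions," *Theory Probab. Appl.*, vol. 15, 1970.

[15] C. J. Thompson, "Upper bounds for Ising model correlation functions," *Commun. Math. Phys.*, vol. 24, 1971.

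[16] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems*. Cambridge Univ. Press, 2017.

[17] R. S. Ellis, *Entropy, Large Deviations, and Statistical Mechanics*. Springer, 1985.

[18] M. Aizenman, D. J. Barsky, and R. Fernández, "The phase transition in a general class of Ising-type models is sharp," *J. Stat. Phys.*, vol. 47, 1987.

[19] A. Raoufi, "Translation-invariant Gibbs states of the Ising model: General setting," *Ann. Probab.*, vol. 48, 2020.

[20] F. Camia, C. Garban, and C. M. Newman, "The Ising magnetization exponent on $\mathbb Z^2$ is 1/15," *Probab. Theory Relat. Fields*, vol. 160, 2014.

[21] D. Chelkak, C. Hongler, and K. Izyurov, "Conformal invariance of spin correlations in the planar Ising model," *Ann. of Math.*, vol. 181, 2015.

[22] D. Randall and D. Wilson, "Sampling spin configurations of an Ising system," in *Proc. SODA*, 1999.

[23] C. Dwork, G. N. Rothblum, and S. Vadhan, "Boosting and differential privacy," in *Proc. FOCS*, 2010.

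[24] B. Balle and Y.-X. Wang, "Improving the Gaussian mechanism for differential privacy: Analytical calibration and optimal denoising," in *Proc. ICML*, 2018.

[25] I. Sason and S. Verdú, "$f$-divergence inequalities," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[26] A. Ghosh, T. Roughgarden, and M. Sundararajan, "Universally utility-maximizing privacy mechanisms," *SIAM J. Comput.*, vol. 41, 2012.

[27] R. D. Gill and B. Y. Levit, "Applications of the van Trees inequality: A Bayesian Cramér–Rao bound," *Bernoulli*, vol. 1, 1995.
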